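\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{\bf Traversable wormholes:\\ The least amount of exotic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least amount of exotic matter that can support a static traversable
wormhole is determined, with no assumption on spatial symmetry, throat
topology, or the type of matter. If the throat has area $4\pi a^2$, and the
redshift factor relative to both infinities is nowhere less than $N_0$, then
the redshifted volume integral of the violation of the null energy condition
is at least $2aN_0^2/G$. The bound is sharp for every $a$ and $N_0$. It is
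approached by polyhedral wormholes, generalizing those of Visser, in which the
dominant energy condition holds everywhere except along the edges. A single
ring of arbitrarily small negative tension is shown to suffice for a throat of
any size. In contrast, a flat corridor of radius $b$ in which travellers feel
no forces always costs at least $b/G$.
\end{abstract}

\section{Introduction.}

A traversable wormhole must contain exotic matter, by which I mean matter
violating the null energy condition~\cite{MT,FSW,HV}. Visser~\cite{V1} showed
that travellers need not touch this matter. He joined two flat spaces across a
polyhedron, so that all the stress--energy lies on the edges. The edges are very
heavy: their tension is $-1/8G$ for a cube, and $-1/4G$ for the ring obtained
by flattening the polyhedron to a disc. Gibbons and Volkov~\cite{GV} found that
$1/4G$ is the smallest magnitude in their family of static vacuum rings.
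(Volkov's numerical rotating rings~\cite{Volkov} have lower tension, but the
curvature diverges as the ring is approached.)

A second line of work concerns the total amount of exotic matter. Visser, Kar,
and Dadhich~\cite{VKD} measured it by a volume integral, and gave spherical
examples in which it is arbitrarily small. They left the extension beyond
spherical symmetry open. Fewster and Roman~\cite{FR} constrained these examples
by quantum inequalities. Zaslavskii~\cite{Z} argued, again in spherical
symmetry, that the limit produces either a horn or a horizon with divergent
stresses. The results that dispense with symmetry, such as~\cite{FSW,HV,IH},
concern integrals along light rays or over the throat. To my knowledge no lower
bound on the volume integral is known for a general static wormhole, and so it
has not been known whether some clever shape does much better than the
familiar ones.

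In this paper I shall solve the minimization problem for all static,
asymptotically flat wormholes. Theorem~\ref{bound} is the lower bound.
Theorem~\ref{poly} shows that it is sharp, and that confining the exotic matter
to the edges of a polyhedron costs nothing extra at any redshift.
Theorem~\ref{ring} gives a wormhole whose only exotic component is one
arbitrarily weak ring.

The main technical step is to replace the missing radial coordinate by the
potential of a nonlinear current, whose density saturates at the fourth power
of the redshift factor. The use of level sets and a Bochner identity comes from
proofs of Minkowski's inequality by nonlinear potential theory~\cite{AFM,BFM}
and by inverse mean curvature flow~\cite{HI}, including McCormick's version for
static manifolds~\cite{McC}. Integral identities for static spaces obeying the
null energy condition appear in~\cite{LX}. In those works the curvature is
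assumed to have a favourable sign. Here the aim is to measure how badly that
assumption must fail.

\section{The Models.}

Set $c=1$. By a {\sl wormhole} I mean a spacetime
\begin{equation}
ds^2=-N^2dt^2+g_{ij}\,dx^idx^j ,
\end{equation}
where $g$ and $N>0$ are smooth on a connected three--manifold $M$ without
boundary. Outside a compact set, $M$ consists of two ends $E_\pm$, each the
exterior of a ball in $\mathbb R^3$. On these ends $g_{ij}-\delta_{ij}$ and
$N-N_\pm$ have $k$th derivatives of order $r^{-\tau-k}$ for $k=0,1,2$, where
$\tau$ and $N_\pm$ are positive constants. The stress--energy tensor is given
by Einstein's equations.

Let $\rho$ be the energy density seen by static observers, and $p(e)$ the
pressure along a unit vector $e$. The {\sl exotic mass} is
\begin{equation}\label{X}
\X=\int_M \xi\,N\,dV,\qquad
\xi=\max\Bigl\{0,\;-\min_{|e|=1}\,[\rho+p(e)]\Bigr\}.
\end{equation}
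The factor $N$ converts local energy to energy at infinity; this is the measure
proposed in~\cite{NZK}. As in~\cite{Z}, only the exotic region is counted,
since the signed integral can have either sign~\cite{C}. If $N\le1$, a lower
bound on $\X$ is also a lower bound on the proper integral $\int\xi\,dV$.

A {\sl cut} is a compact smooth surface, not necessarily connected, bounding a
region that contains the far part of $E_-$ and misses the far part of $E_+$.
Define the throat radius $a$ and the redshifted throat area $A_*$ by
\begin{equation}
4\pi a^2=\inf_{\text{cuts }\Sigma}\int_\Sigma dA,\qquad
A_*=\inf_{\text{cuts }\Sigma}\int_\Sigma N^4\,dA .
\end{equation}

The examples will be built by cut and paste~\cite{V1,V2}. Remove a region
$\Omega$ with smooth compact boundary from a static spacetime, and join two
copies of the exterior along $\partial\Omega$. Let $k_1,k_2$ be the principal
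curvatures of $\partial\Omega$, positive for a ball in flat space, and let
$\kappa$ be the outward normal derivative of $\ln N$. The junction
conditions~\cite{Israel} give a surface stress tensor $\mathsf S$ with density
and pressures
\begin{equation}\label{junction}
\sigma=-\frac{k_1+k_2}{4\pi G},\qquad
p_1=\frac{k_2+\kappa}{4\pi G},\qquad p_2=\frac{k_1+\kappa}{4\pi G},
\end{equation}
and no normal pressure. The exotic mass of the shell is therefore
\begin{equation}\label{Xshell}
\X_{\rm shell}=\frac1{4\pi G}\int_{\partial\Omega}
N\max\{0,\;k_1+k_2,\;k_1-\kappa,\;k_2-\kappa\}\,dA .
\end{equation}
The dominant energy condition (DEC) holds strictly, $\sigma>|p_i|$, exactly
where
\begin{equation}\label{DEC}
k_i<\kappa<-(k_1+k_2)-k_i\qquad(i=1,2).
\end{equation}
Shells can be smoothed without changing these properties. (Mollification in
Gaussian coordinates is a familiar device; compare~\cite{Miao}.)

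\begin{lemma}
Suppose the exterior obeys the DEC, and that \eqref{DEC} holds on a compact set
$P\subset\partial\Omega$. The metric can be made smooth by a change within
distance $\epsilon$ of the shell, so that $\X\to\X_{\rm shell}$ as
$\epsilon\to0$, and so that for small $\epsilon$ the DEC holds throughout the
part of the layer lying over $P$. The smoothed space maps to the exterior by a
map that preserves $N$ and does not increase lengths.
\end{lemma}

\begin{proof}
In Gaussian coordinates the doubled spacetime metric is $dy^2+\mathsf h(|y|)$.
Replace $|y|$ by $\theta(y)$, its convolution with a smooth even bump of unit
integral, supported in $[-\epsilon,\epsilon]$ and nonincreasing for $y\ge0$.
Then $\theta=|y|$ for $|y|\ge\epsilon$, $|\theta'|\le1$, and $\int\theta''=2$.
For $0\le y\le\epsilon$,
\[
1-\theta'(y)=\int_y^\epsilon\theta''\le\epsilon\,\theta''(y).
\]
Let $\mathsf K=\frac12\mathsf h'$. By the Gauss--Codazzi equations, the new
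Einstein tensor is
$-\theta''(\mathsf K_{ab}-\mathsf h_{ab}\tr\mathsf K)$ plus a polynomial in
$\theta'$ with bounded coefficients. At $\theta'=1$ that polynomial is the
exterior Einstein tensor at distance $\theta(y)$. Hence for $y\geq0$, and by
reflection for $y\le0$, the stress tensor in the layer is
\[
\mathsf T=\mathsf T_{\rm ext}+\tfrac12\theta''\,[\,\mathsf S+O(\epsilon)\,].
\]
Since $\xi$ is a Lipschitz, positively homogeneous function of $\mathsf T$,
integration gives $\X\to\X_{\rm shell}$. Over $P$ both terms obey the DEC for
small $\epsilon$, and so does their sum. The required map is
$y\mapsto\theta(y)$.
\end{proof}

\section{The Lower Bound.}

\begin{theorem}\label{bound}
Every wormhole satisfies
\begin{equation}\label{main}
\X\;\ge\;\frac1{2G}\left(\frac1{N_+}+\frac1{N_-}\right)\sqrt{\frac{A_*}{\pi}}\,.
\end{equation}
In particular, if $N_\pm=1$ and $N\ge N_0$ everywhere, then
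$\X\ge 2aN_0^2/G$.
\end{theorem}

\begin{proof}
We may assume $\X<\infty$. The second statement follows from the first because
$A_*\ge4\pi a^2N_0^4$.

\medskip\noindent{\sl Step 1: the current.}
Fix $L>0$ and $0<\delta<1$. Choose a smooth function $\gamma$ with
$\gamma(s)=s$ for $s\le1$, whose derivative decreases from $1$ to $\delta$ on
$[1,1+\delta]$ and equals $\delta$ thereafter. Then
\begin{equation}\label{gamma}
\delta\le\gamma'\le1,\qquad \min(s,1)\le\gamma(s)\le1+\delta s .
\end{equation}
Put $W(s)=\int_0^s\gamma$. Fix a smooth function $u_0$ equal to $0$ far out in
$E_-$ and to $1$ far out in $E_+$. Minimize
\[
I[u]=\int_M N^3\,W(s)\,dV,\qquad s=N|\nabla u|,
\]
over $u\in Lu_0+\mathcal D$, where $\mathcal D$ is the completion of
$C_c^\infty(M)$ in the norm $\|\nabla v\|_{L^2}$. The Sobolev inequality on
asymptotically flat manifolds~\cite{SY} gives $\mathcal D\subset L^6$. The
functional is convex, and $\delta s^2/2\le W\le s^2/2$, so a minimizer $u$
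exists.

The integrand is smooth, and its Hessian in $\nabla u$ lies between two
positive constants. Interior regularity for uniformly elliptic variational
problems~\cite{LU} therefore applies: $u$ is smooth, with uniform $C^{1,\alpha}$
bounds on unit balls in the ends. Together with $u-Lu_0\in L^6$, this shows
that $\nabla u\to0$ at infinity, while $u\to u_-=0$ in $E_-$ and $u\to u_+=L$
in $E_+$.

With $n=\nabla u/|\nabla u|$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\dv J=0,\qquad J=N^4\gamma(s)\,n=N^5\,\frac{\gamma(s)}s\,\nabla u .
\end{equation}
Let $\Phi$ be the flux of $J$ from $E_-$ to $E_+$. The divergence theorem gives
\begin{equation}\label{flux}
L\Phi=\int_M J\cdot\nabla u\,dV=\int_M N^3s\,\gamma(s)\,dV>0 .
\end{equation}

Far out we have $s<1$, so \eqref{EL} is the linear equation
$\dv(N^5\nabla u)=0$. For $0<\tau'<\tau$, the function
$r^{-1}-r^{-1-\tau'}$ is a positive supersolution at large $r$, and the maximum
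principle gives $|u-u_\pm|\le C/r$. By Schauder estimates, the rescaled
functions $R\,[u(Rx)-u_\pm]$ have subsequences converging in
$C^2_{\rm loc}(\mathbb R^3\setminus0)$ as $R\to\infty$. Each limit is harmonic
and bounded by $C/|x|$, so it is a multiple of $1/|x|$, and the flux fixes the
multiple. Thus
\begin{equation}\label{asym}
u=u_\pm\mp\frac{\Phi}{4\pi N_\pm^5\,r}+o(r^{-1}),
\end{equation}
and this expansion may be differentiated twice.

\medskip\noindent{\sl Step 2: a focusing identity.}
Work where $\nabla u\ne0$. Let $K$ be the second fundamental form of the level
sets, $H=\tr K=\dv n$, and $D$ the gradient along the level sets. Then
$\nabla_nn=D\ln|\nabla u|$. For a static metric, Einstein's equations give
\[
Q\equiv8\pi GN\,[\rho+p(n)]=N\Ric(n,n)+\Delta N-\nabla^2N(n,n),
\]
where $\Ric$ is the Ricci tensor of $g$. The Ricci identity and the product
rule give
\begin{align*}
\Ric(n,n)&=H^2-|K|^2+\dv(\nabla_nn-Hn),\\
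\Delta N-\nabla^2N(n,n)&=\dv(DN)+\nabla_nn\cdot\nabla N+H\,\partial_nN .
\end{align*}
Since $N\nabla_nn+DN=N\,D\ln s$, these combine to
\begin{equation}\label{Q}
Q=N(H^2-|K|^2)+2H\,\partial_nN+\dv Z,\qquad Z=N\,(D\ln s-Hn).
\end{equation}
Put $F=\sqrt{\gamma(s)}$. Then \eqref{EL} says that
$H=-2\,\partial_n\ln(N^2F)$, and so
\begin{align}
\dv(FZ)&=FQ+NF(|K|^2-H^2)-NFH\,\partial_n\ln(N^2F)+NF'(s)\frac{|Ds|^2}s\nonumber\\
&=FQ+NF\left(|K|^2-\tfrac12H^2\right)+NF'(s)\frac{|Ds|^2}s .\label{id}
\end{align}
The last two terms are nonnegative, because $K$ is a $2\times2$ symmetric
tensor and $F'\ge0$. Therefore
\begin{equation}\label{ineq}
\dv(FZ)\ge-8\pi G\,F\,\xi\,N .
\end{equation}
The power $N^4$ in \eqref{EL} is what makes the terms in $\partial_nN$, which
have no definite sign, drop out of \eqref{id}.

\medskip\noindent{\sl Step 3: integration.}
Let $M_R$ be the compact region bounded by the two spheres $r=R$, with $R$ so
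large that $s>0$ on $\partial M_R$. To deal with critical points of $u$, take a
smooth cutoff $\chi(s)$ with $\chi=0$ for $s\le\eta$, $\chi=1$ for
$s\ge2\eta$, and $0\le\chi'\le2/\eta$. For small $\eta$ we have $\chi=1$ on
$\partial M_R$. Where $\chi'\ne0$ we have $F^2=s$ and
$H=-\partial_n\ln(N^4s)$, so
\[
\nabla s\cdot FZ
=N\sqrt s\left(\frac{|\nabla s|^2}s+4\,\partial_ns\,\partial_n\ln N\right)
\ge-4Ns^{3/2}(\partial_n\ln N)^2 .
\]
Hence $\chi'\,\nabla s\cdot FZ\ge-C\eta^{1/2}$ on $M_R$. Apply the divergence
theorem to the smooth field $\chi FZ$, use \eqref{ineq}, and let $\eta\to0$:
\[
\oint_{\partial M_R}FZ\cdot d\mathbf A\ge-8\pi G\int_M F\,\xi\,N\,dV .
\]
By \eqref{asym}, in each end
\[
F=\frac{1+o(1)}{N_\pm^2\,r}\sqrt{\frac\Phi{4\pi}},\qquad
D\ln s=o(r^{-1}),\qquad Hn=\frac2r\,\partial_r+o(r^{-1}).
\]
The outward flux of $FZ$ through that end thus tends to
$-4\sqrt{\pi\Phi}/N_\pm$. We conclude that
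\begin{equation}\label{pre}
\int_M F\,\xi\,N\,dV\ge
\frac1{2G}\left(\frac1{N_+}+\frac1{N_-}\right)\sqrt{\frac\Phi\pi}\,.
\end{equation}

\medskip\noindent{\sl Step 4: the flux is nearly $A_*$.}
For large $R$, let $\omega=\min(1,4R^2/r^2)$ in the ends and $\omega=1$
elsewhere. Choose a smooth, concave, strictly increasing function
$\varrho(r)<2R$ with $\varrho(r)=r$ for $r\le R$. Compress both ends by
$r\mapsto\varrho(r)$. This map takes cuts to cuts. Since
$\varrho'\le\varrho/r\le1$, it multiplies Euclidean area elements by at most
$\omega$. Every cut therefore satisfies
\[
A_*\le(1+e_R)\int_\Sigma\omega N^4\,dA,
\]
where $e_R\to0$ as $R\to\infty$ and depends only on $g$ and $N$.

Almost every level set of $u$ with value in $(0,L)$ is a cut, by Sard's theorem.
Also $\omega s\le s\gamma(s)+\omega^2/4$, by \eqref{gamma}. The coarea formula
and \eqref{flux} now give
\begin{equation}\label{cut}
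\frac{LA_*}{1+e_R}\le\int_M\omega N^3s\,dV\le L\Phi+C_R,\qquad
C_R=\frac14\int_MN^3\omega^2\,dV<\infty .
\end{equation}

\medskip\noindent{\sl Step 5: the weight is nearly at most one.}
Where $s\le1$ we have $F\le1$. Where $s>1$ we have $F\le1+\delta s/2$ and
$s\le2W(s)$. Consequently
\[
\int_{s>1}N^3s\,dV\le2I[u]\le2I[Lu_0]\le L^2\int_MN^5|\nabla u_0|^2\,dV .
\]
Since $\xi$, $N$ and $1/N$ are bounded, the left side of \eqref{pre} is at most
$\X+C\delta L^2$, with $C$ independent of $\delta$ and $L$. Insert \eqref{cut}
into \eqref{pre}. Let $\delta\to0$, then $L\to\infty$, then $R\to\infty$. The
result is \eqref{main}.
\end{proof}

For a convex $\Omega$ in flat space, \eqref{Xshell} and \eqref{main} reduce to
Minkowski's inequality between total mean curvature and area. Visser's cube of
side $\ell$ has $\X=3\ell/2G$, within nine per cent of the bound
$\sqrt{6/\pi}\,\ell/G$. For the spherical Schwarzschild shell~\cite{V2},
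$k_i=N_0/a$ and $\kappa>0$, so \eqref{Xshell} gives exactly $2aN_0^2/G$. No
static wormhole with the same throat radius and minimum redshift factor does
better.

The theorem also applies to a handle joining two places in one universe. If $M$
has one end, with $N\to1$, and has a connected double cover $\widetilde M$, then
$\widetilde M$ has two ends and twice the exotic mass. Hence
$\X\ge(2G)^{-1}[A_*(\widetilde M)/\pi]^{1/2}$.

One might hope to combine the force--free passage of~\cite{V1} with the
arbitrarily small exotic mass of~\cite{VKD}. This cannot be done.

\begin{corollary}
Suppose that $N_\pm=1$, and that $M$ contains a flat solid cylinder of radius
$b$, running from one infinity to the other, on which $N=1$. Then $\X\ge b/G$,
whatever the geometry outside the cylinder.
\end{corollary}

\begin{proof}
A cut meets every line of the cylinder parallel to its axis. The part of the cut
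inside the cylinder therefore projects onto the cross--section, and
$A_*\ge\pi b^2$.
\end{proof}

This amounts to $1.35\times10^{27}$ kilograms per metre of radius. The flat ring
wormhole has $\X=\pi b/2G$, so it is within a factor $\pi/2$ of the best
possible.

\section{Polyhedral Wormholes.}

The spherical shell forces every traveller through exotic matter. To avoid this
at the same cost, I shall cut polyhedra out of the spacetime
\begin{equation}\label{RN}
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2\hat g,\qquad
N^2=N_0^2+(1-N_0^2)\left(1-\frac ar\right)^2,\qquad r\ge a,
\end{equation}
where $\hat g$ is the metric of the unit sphere and $0<N_0\le1$. This is
Reissner--Nordstr\"om with $Gm=(1-N_0^2)a$ and squared geometrical charge
$(1-N_0^2)a^2$, which may be taken magnetic. It obeys the DEC, and
$N_0\le N\le1$. Spherical shells in Reissner--Nordstr\"om were studied
in~\cite{ER}, and a slightly overcharged exterior also occurs in~\cite{MMP}. Its
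virtue here is that $N$ has a minimum at $r=a$, so that $\kappa$ is small
nearby.

Rescale so that $a=1$, and let $l$ be proper distance from $r=1$. Then
\begin{equation}\label{ode}
\frac{dr}{dl}=N,\qquad \frac{dN}{dl}=(1-N_0^2)\,\frac{r-1}{r^3}.
\end{equation}
Take $\partial\Omega$ to be a graph $l=h(x)\ge0$ over the unit sphere. Its
induced metric is $r^2\hat g+dh\otimes dh$. With $w=(1+|dh|^2/r^2)^{1/2}$,
\begin{equation}\label{graph}
K=\frac1w\left(rN\hat g-\hat\nabla^2h+\frac{2N}r\,dh\otimes dh\right),\qquad
\kappa=\frac1{wN}\frac{dN}{dl}\ge0 .
\end{equation}
Every wormhole obtained from such a graph by the Lemma has $N_\pm=1$ and
$N\ge N_0$. Its throat radius is at least $1$. Indeed, the map in the Lemma
followed by radial projection to $r=1$ does not increase lengths, and has degree
one on every cut.

\begin{theorem}\label{poly}
For all $a>0$ and $0<N_0\le1$, the infimum of $\X$ over wormholes with
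$N_\pm=1$, $N\ge N_0$, and throat radius at least $a$ is exactly $2aN_0^2/G$. It
is approached by smooth wormholes that obey the DEC outside an arbitrarily thin
neighbourhood of the edges of a polyhedron with curved faces.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{bound}. For the construction, fix $0<\eta<1$ and
put $\lambda=N_0+\eta$. Choose distinct unit vectors $x_1,\dots,x_q$ such that
every point of the sphere is within a small angle $d$ of one of them. The
functions
\[
h_j(x)=\lambda\,(1-x\cdot x_j)\quad\text{satisfy}\quad
\hat\nabla^2h_j=\lambda\,(x\cdot x_j)\,\hat g .
\]
The graph of $\min_jh_j$ is the polyhedron. Its $j$th face lies over the points
closer to $x_j$ than to any other $x_i$. Round off its edges and corners by
taking, for large $\beta$,
\[
h=-\frac1\beta\ln\Bigl(\frac1q\sum_je^{-\beta h_j}\Bigr),\qquad
0\le\min_jh_j\le h\le\min_jh_j+\frac{\ln q}\beta .
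\]
With weights $c_j=e^{-\beta h_j}/\sum_ie^{-\beta h_i}$ we have
$dh=\sum_jc_j\,dh_j$ and
\[
B\equiv\lambda\hat g-\hat\nabla^2h
=\sum_jc_j\,h_j\,\hat g+\beta\sum_jc_j\,(dh_j-dh)\otimes(dh_j-dh)\ge0 .
\]
The weights of the $x_j$ at angle greater than $2d$ from $x$ tend uniformly to
zero as $\beta\to\infty$. Thus for large $\beta$ we have $h=O(d^2)$ and
$|dh|=O(d)$, and \eqref{graph} becomes
\[
wK=B-\eta\hat g+O(d^2),\qquad \kappa=O(d^2),\qquad N=N_0+O(d^2).
\]
The implied constants depend only on $N_0$.

Take $d^2\ll\eta$. Then $K\le B$, and the induced metric is at least $\hat g$.
Since $B\ge0$ and $\kappa\ge0$, the maximum in \eqref{Xshell} is at most
$\tr_{\hat g}B=2\lambda-\hat\Delta h$. The Laplacian integrates to zero over the
sphere, so
\[
\X_{\rm shell}\le\frac{N_0+O(d^2)}{4\pi G}\cdot8\pi\lambda
=\frac{2N_0(N_0+\eta)}G+O(d^2).
\]

Now let $P$ be any compact set that avoids the edges. On the part of $P$ in the
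$j$th face, $h\to h_j$ in $C^2$ as $\beta\to\infty$. So for large $\beta$ we
have $B=O(d^2)$ on $P$, and $k_i=-\eta+O(d^2)$ there. This implies \eqref{DEC}.
Apply the Lemma, and take $\eta$ and $d$ small.
\end{proof}

The faces carry the positive surface density $\sigma\approx\eta/2\pi G$, which
is as small as we please.

The optimal constant was obtained by using many small faces. At large redshift,
two hemispherical faces already give the right order of magnitude.

\begin{theorem}\label{ring}
For all $a>0$ and all sufficiently small $N_0$, there is a cut--and--paste
wormhole with $N_\pm=1$, $N\ge N_0$, and throat radius at least $a$, whose only
exotic matter is one circular string. The string has energy per unit length
$\mu$ and tension $T$ given by
\begin{equation}\label{weak}
\mu=T=-\frac{7N_0}{\pi G}\,[1+O(N_0^2)],\qquad\text{and}\qquad
\X=\frac{14\,aN_0^2}G\,[1+O(N_0^2)].
\end{equation}
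All the other matter obeys the DEC. The wormhole is a limit of smooth ones that
obey the DEC outside an arbitrarily thin tube around the string.
\end{theorem}

\begin{proof}
Use polar coordinates $(\vartheta,\varphi)$ on the sphere, put
$z=\cos\vartheta$, and take
\[
h=N_0\,f(|z|),\qquad f(z)=8-14z+6z^2=2(1-z)(4-3z).
\]
Then $0\le h\le8N_0$. In this range \eqref{ode} gives
$N=N_0[1+O(N_0^2)]$ and $r-1=N_0\,l\,[1+O(N_0^2)]$. On the hemisphere $z\ge0$ we
have $\hat\nabla^2f=f''dz\otimes dz-zf'\hat g$ and $|dz|^2=1-z^2$. So, with
uniform errors of order $N_0^3$, equation \eqref{graph} gives
\begin{align*}
k_\varphi&=N_0\,(1+zf')=N_0\,(1-14z+12z^2),\\
k_\vartheta&=k_\varphi-12N_0\,(1-z^2),\\
\kappa&=N_0\,(8-14z+6z^2).
\end{align*}
To this order $k_\vartheta\le k_\varphi$, and for $0\le z\le1$,
\begin{align*}
\kappa-k_\varphi&=N_0\,(7-6z^2)\ge N_0,\\
-k_\vartheta-2k_\varphi-\kappa&=N_0\,(1+56z-54z^2)\ge N_0 .
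\end{align*}
The margin $N_0$ exceeds the errors when $N_0$ is small. Hence \eqref{DEC}
holds on this closed hemisphere, and by symmetry on the other.

Round off the equator by replacing $|z|$ with $\theta(z)$ in the linear term of
$f$, where $\theta$ is the function used in the Lemma. In the rounded band,
$k_\vartheta$ acquires a term $14N_0\theta''[1+O(N_0^2)]$, while all other terms
stay bounded as the band shrinks. The integral of $k_\vartheta$ across the band
therefore tends to the bending angle $\phi=28N_0[1+O(N_0^2)]$. By
\eqref{junction}, the limit is a string with $\mu=T=-\phi/4\pi G$, just as for
the flat polyhedra of~\cite{V1}. By \eqref{Xshell}, $\X$ tends to
$2\pi rN\phi/4\pi G$, evaluated at the equator. This proves \eqref{weak}. The
Lemma, with $P$ the complement of the open band, supplies the smooth wormholes.
\end{proof}

The exotic mass of this wormhole is about seven times the absolute minimum. The
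proper mass of the ring, approximately $-14aN_0/G$, also tends to zero with
$N_0$. The stresses in the two faces are of order $N_0/Ga$, so they vanish in
the limit, while the throat lengthens into a horn, as expected from~\cite{Z}.
Since $N\le1$, a traveller launched along the symmetry axis with any nonzero
speed at infinity falls freely into the other universe, and meets only matter
obeying the DEC.

\section{Conclusions.}

For static wormholes with $N_\pm=1$, the least exotic mass is $2aN_0^2/G$. No
choice of shape, topology, or additional ordinary matter can lower it. The only
way to support a large throat with little exotic matter is to have a large
redshift, with $N_0\le(G\X/2a)^{1/2}$. If that is accepted, the exotic matter
can be kept away from the traveller at no extra cost, and the struts of
Planck--scale tension in~\cite{V1} can be replaced by one ring of arbitrarily
small tension.

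The weak ring has its own price. It needs a nearly extremal charged mass of
order $a/G$, and the traveller must cross a light membrane of ordinary matter
and feel tidal forces. The Corollary shows that a flat, force--free corridor is
incompatible with such savings. As in~\cite{V1}, I have specified the geometry
and read off the stress--energy; I have given no field theory for the struts or
the faces, and no analysis of stability.

Two questions seem natural. One is whether the constant in the Corollary can be
raised from $1$ to $\pi/2$, which would make the flat ring exactly optimal among
force--free wormholes. The other is what replaces Theorem~\ref{bound} when the
wormhole rotates or changes with time.

\begin{thebibliography}{99}
\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. {\bf 56} (1988) 395.
\bibitem{FSW} J. L. Friedman, K. Schleich, and D. M. Witt, Phys. Rev. Lett.
{\bf 71} (1993) 1486.
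\bibitem{HV} D. Hochberg and M. Visser, Phys. Rev. D {\bf 56} (1997) 4745.
\bibitem{V1} M. Visser, ``Traversable wormholes: Some simple examples'',
Phys. Rev. D {\bf 39} (1989) 3182.
\bibitem{GV} G. W. Gibbons and M. S. Volkov, ``Ring wormholes via duality
rotations'', arXiv:1606.04879.
\bibitem{Volkov} M. S. Volkov, ``Stationary generalizations for the vacuum ring
wormhole'', arXiv:2605.27600.
\bibitem{VKD} M. Visser, S. Kar, and N. Dadhich, Phys. Rev. Lett. {\bf 90}
(2003) 201102.
\bibitem{FR} C. J. Fewster and T. A. Roman, Phys. Rev. D {\bf 72} (2005) 044023.
\bibitem{Z} O. B. Zaslavskii, ``Traversable wormholes: minimum violation of null
energy condition revisited'', arXiv:0707.1487.
\bibitem{IH} D. Ida and S. A. Hayward, ``How much negative energy does a
wormhole need?'', arXiv:gr-qc/9905033.
\bibitem{AFM} V. Agostiniani, M. Fogagnolo, and L. Mazzieri, ``Minkowski
inequalities via nonlinear potential theory'', arXiv:1906.00322.
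\bibitem{BFM} L. Benatti, M. Fogagnolo, and L. Mazzieri, ``Minkowski inequality
on complete Riemannian manifolds with nonnegative Ricci curvature'',
arXiv:2101.06063.
\bibitem{HI} G. Huisken and T. Ilmanen, J. Diff. Geom. {\bf 59} (2001) 353.
\bibitem{McC} S. McCormick, ``On a Minkowski-like inequality for asymptotically
flat static manifolds'', arXiv:1709.06550.
\bibitem{LX} J. Li and C. Xia, ``An integral formula and its applications on
sub-static manifolds'', arXiv:1603.02201.
\bibitem{NZK} K. K. Nandi, Y.-Z. Zhang, and K. B. Vijaya Kumar, ``Volume
integral theorem for exotic matter'', arXiv:gr-qc/0407079.
\bibitem{C} S. Chakrabarti, ``Global integrated null energy contribution:
classification of traversable wormholes'', arXiv:2609.39468.
\bibitem{V2} M. Visser, Nucl. Phys. B {\bf 328} (1989) 203.
\bibitem{Israel} W. Israel, Nuovo Cim. B {\bf 44} (1966) 1; erratum {\bf 48}
(1967) 463.
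\bibitem{Miao} P. Miao, Adv. Theor. Math. Phys. {\bf 6} (2002) 1163.
\bibitem{SY} R. Schoen and S.-T. Yau, Commun. Math. Phys. {\bf 65} (1979) 45.
\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, {\sl Linear and
Quasilinear Elliptic Equations} (Academic Press, 1968), Chapters 3--5.
\bibitem{ER} E. F. Eiroa and G. E. Romero, ``Linearized stability of charged
thin-shell wormholes'', arXiv:gr-qc/0303093.
\bibitem{MMP} J. Maldacena, A. Milekhin, and F. Popov, ``Traversable wormholes
in four dimensions'', arXiv:1807.04726.
\end{thebibliography}

\end{document}
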